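\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\can}{\mathsf{can}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Galois Comodules over firm rings without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The descent data attached to a ring homomorphism $R\to S$ are the comodules over Sweedler's coring $S\otimes_RS$. More generally, given a coring $\C$ over a ring $A$ and an $R$--$\C$--bicomodule $\Sigma$, the descent problem asks whether
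\begin{equation}\label{comparison}
-\otimes_R\Sigma:\M_R\longrightarrow\M^{\C}
\end{equation}
is an equivalence of categories. Extending \cite{B,EG}, G\'omez-Torrecillas and Vercruysse solved this problem for firm rings $R$, assuming that ${}_A\C$ and ${}_RR$ are flat. In that case \eqref{comparison} is an equivalence exactly when $\Sigma$ is Galois and faithfully flat \cite[Theorem 4.15]{GV}.

Without flatness, two kinds of results are available. Beck's theorem gives a necessary and sufficient condition, which asks that one equalizer be preserved for each comodule (\cite[Theorem 1.7 and Section 2]{GT}, see also \cite{V}). On the other hand, there are sufficient conditions that can be checked on $\Sigma$. Pure extensions of commutative rings are effective for descent, by the theorem of Olivier, Joyal and Tierney (see \cite{M0}). The same holds for noncommutative extensions that are pure in a bimodule sense \cite{JT,M1}, and there is a structure theorem for coseparable corings \cite{BV}. The need for a manageable test in general was pointed out by Mesablishvili \cite{M2}, who gave one for separable algebras $R$.

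In this paper we give such a test, with no hypothesis on $\C$ and no flatness hypothesis on $R$. We attach to the bimodule $\Sigma$ a descending series of submodules $\Omega^\alpha$ of $\widehat\Sigma\otimes_R\Sigma$, indexed by the ordinals, where $\widehat\Sigma$ is the character module. We call $\Sigma$ \emph{eventually flat} if the series reaches zero, and the first index at which it does is the \emph{depth} of $\Sigma$. Our main result (Theorem \ref{main}) says that \eqref{comparison} is an equivalence if and only if $\Sigma$ is Galois, totally faithful and eventually flat. Faithfully flat descent is the case of depth $0$, and bimodule purity forces depth at most $1$. We show that every ordinal is the depth of some extension of unital rings that is effective for descent, so the series cannot be cut off at any stage.

Section \ref{basics} fixes the notation, and the series is constructed in Section \ref{series}. The main theorem is proved in Section \ref{galois}, where we also recover the flat and the pure criteria. In Section \ref{finite} we treat the case where ${}_R\Sigma$ is finitely presented. The criterion then becomes a finite chain condition in $\End({}_R\Sigma)$, and effective descent for finite dimensional algebras is decided by linear algebra (Corollary \ref{algorithm}).

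The last two sections concern the sharpness of the theorem. Section \ref{ordinals} contains the extensions of arbitrary depth. They also show that effective descent for countable rings is not a Borel condition (Corollary \ref{borel}), so it has no equational characterization like those of flatness and purity. In Section \ref{examples} we show that eventual flatness can be replaced neither by left and right purity nor by the generator conditions of \cite[Theorem 4.15]{GV}.

\section{Basic notation}\label{basics}

Throughout, $A$ is a ring with unity and $R$ is a \emph{firm} ring, that is, the multiplication $R\otimes_RR\to R$ is bijective. The category $\Mt_R$ of all right $R$--modules is the category of unital modules over $R\oplus\mathbb Z$, so it has enough injectives. A module $X$ is \emph{firm} if the multiplication $\varpi_X:X\otimes_RR\to X$ is bijective, and $\M_R$ is the full subcategory of firm modules. The module $X\otimes_RR$ is always firm. When $R$ has a unity, every module is the direct sum of a unital module and a module annihilated by $R$. The second summand plays no role below, so in that case we only consider unital modules. We write $\widehat X=\Hom_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$.

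Fix an $R$--$A$--bimodule $\Sigma$ that is firm as a left $R$--module, and consider the adjoint functors
\[
F=-\otimes_R\Sigma:\Mt_R\to\M_A,\qquad H=\Hom_A(\Sigma,-):\M_A\to\Mt_R,
\]
with unit $\nu$ and counit $\zeta$. We identify $F(X\otimes_RR)$ with $FX$ by means of $F\varpi_X$. We call $\Sigma$ \emph{flat} if $F$ is exact and, following \cite{CDV}, \emph{totally faithful} if $F$ is faithful on $\M_R$.

\begin{lemma}\label{nil}
Let $f:X\to Y$ be a morphism in $\Mt_R$.
\begin{enumerate}[(i)]
\item If $f$ is surjective and $(\Ker f)R=0$, then $f\otimes_RR$ and $Ff$ are bijective.
\item If $f$ is injective, then $\Ker(f\otimes_RR)$ is annihilated by $R$.
\item If $\Sigma$ is totally faithful, $X$ is firm and $Ff=0$, then $f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $R=R^2$, we have $(\Ker f)\otimes_RR=0$. Hence $f\otimes_RR$ is bijective, and so is $Ff=F(f\otimes_RR)$.

(ii) If $z\in\Ker(f\otimes_RR)$, then $\varpi_X(z)=0$, and $zr=\varpi_X(z)\otimes r=0$ for all $r\in R$.

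(iii) We have $f\otimes_RR=0$ by faithfulness, so $f\varpi_X=\varpi_Y(f\otimes_RR)=0$.
\end{proof}

Let $(\C,\Delta,\varepsilon)$ be an $A$--coring and $\M^\C$ its category of right comodules, with coactions written $\rho_N(n)=n_{[0]}\otimes n_{[1]}$. We say that $\Sigma$ is an \emph{$R$--$\C$--bicomodule} if it is a right comodule with left $R$--linear coaction. Each $FX$ is then a comodule. The functor \eqref{comparison} has the right adjoint $\Hom^\C(\Sigma,-)\otimes_RR$, whose counit is the evaluation
\[
\ev_N:\Hom^\C(\Sigma,N)\otimes_R\Sigma\to N
\]
(\cite[Lemma 4.2]{GV}, \cite[Theorem 3.2]{V}). For $M\in\M_A$ we have $\Hom^\C(\Sigma,M\otimes_A\C)\cong HM$, and this isomorphism turns $\ev_{M\otimes_A\C}$ into
\[
\can_M:FHM\to M\otimes_A\C,\qquad f\otimes u\mapsto f(u_{[0]})\otimes u_{[1]}.
\]
We call $\Sigma$ \emph{Galois} if every $\can_M$ is bijective, as in \cite{W,GT} (the term used in \cite{V} is comonadic-Galois). In \cite{GV} the action of $R$ is assumed to come from a ring homomorphism $R\to\Sigma\otimes_A\Sigma^*$, where $\Sigma^*=\Hom_A(\Sigma,A)$. In that situation $\can_M\cong M\otimes_A\can_A$ by \cite[Proposition 2.1]{GV}, so our definition agrees with the one given there. We do not need that assumption.

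A homomorphism $R\to S$ of unital rings gives the Galois comodule $\Sigma=S$ over the $S$--coring $S\otimes_RS$. The homomorphism is \emph{effective for descent} if \eqref{comparison} is then an equivalence. Total faithfulness of $S$ means that $X\to X\otimes_RS$ is injective for every $X$, that is, that $R\to S$ is pure as a map of left $R$--modules.

\section{Eventually flat bimodules}\label{series}

No coring is involved in this section. Let $X\in\Mt_R$, and let $W$ be an $A$--submodule of $FX$, with projection $\pi_W:FX\to FX/W$. Define
\[
g_W=H(\pi_W)\,\nu_X:X\to H(FX/W),\qquad W'=\Ker(Fg_W).
\]
Since $\zeta\circ Fg_W=\pi_W$, we have $W'\subseteq W$.

\begin{lemma}\label{monotone}
Let $f:X\to Y$, $W\subseteq FX$ and $V\subseteq FY$. If $Ff(W)\subseteq V$, then $Ff(W')\subseteq V'$. In particular, the operation $W\mapsto W'$ preserves inclusions.
\end{lemma}
\begin{proof}
If $\bar f:FX/W\to FY/V$ is induced by $Ff$, then $g_Vf=H(\bar f)g_W$. Apply $F$.
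\end{proof}

Choose an embedding $j:X\to Q$ into an injective module, and put
\[
\Omega^0(X)=\Ker Fj,\qquad \Omega^{\alpha+1}(X)=\Omega^\alpha(X)',\qquad \Omega^\lambda(X)=\bigcap_{\alpha<\lambda}\Omega^\alpha(X)
\]
for ordinals $\alpha$ and limit ordinals $\lambda$. The map $j$ factors through every monomorphism $u:X\to Y$, so $\Ker Fu\subseteq\Omega^0(X)$. Hence $\Omega^0(X)$ does not depend on $j$, and $\Omega^0=0$ if and only if $\Sigma$ is flat. It is a subfunctor of $F$, namely the injective stabilization of Auslander and Bridger \cite{AB} (see also \cite{MR}). By Lemma \ref{monotone}, every $\Omega^\alpha$ is a subfunctor of $F$. For each $X$ the series becomes constant, and its final term $\Omega^\infty(X)$ satisfies $\Omega^\infty(X)'=\Omega^\infty(X)$.

\begin{definition}
The bimodule $\Sigma$ is \emph{eventually flat} if $\Omega^\infty(\widehat\Sigma)=0$. Its \emph{depth} is then the least ordinal $\alpha$ with $\Omega^\alpha(\widehat\Sigma)=0$.
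\end{definition}

As in Lambek's criterion for flatness \cite{L}, the character module is the only module that has to be tested.

\begin{lemma}\label{test}
If $\Omega^\alpha(\widehat\Sigma)=0$, then $\Omega^\alpha(X)=0$ for every $X\in\Mt_R$.
\end{lemma}
\begin{proof}
Suppose that $0\neq w\in\Omega^\alpha(X)$, and choose a character $\chi$ of $FX$ with $\chi(w)\neq0$. Define $f:X\to\widehat\Sigma$ by $f(x)(u)=\chi(x\otimes u)$. The evaluation $\widehat\Sigma\otimes_R\Sigma\to\mathbb Q/\mathbb Z$ sends $Ff(w)$ to $\chi(w)$. Thus $Ff(w)$ is a nonzero element of $\Omega^\alpha(\widehat\Sigma)$.
\end{proof}

The next proposition links the series with the split equalizers of Beck's theorem.

\begin{proposition}\label{split}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\Sigma$ is eventually flat;
\item if $0\to X\xrightarrow{u}Y\xrightarrow{p}Z\to0$ is exact in $\Mt_R$ and $Fp$ splits in $\M_A$, then $Fu$ is injective;
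\item if $h$ is a morphism in $\Mt_R$ such that the kernel and the image of $Fh$ are direct summands, then the canonical map $F(\Ker h)\to\Ker Fh$ is bijective.
\end{enumerate}
\end{proposition}
\begin{proof}
$(i)\Rightarrow(ii)$ Put $W=\Ker Fu\subseteq\Omega^0(X)$. The induced map $i:FX/W\to FY$ is injective with image $\Ker Fp$, so it is a split monomorphism. Therefore $FHi$ is injective. Since $H(i)g_W=\nu_Yu$, we get
\[
W'=\Ker(F\nu_Y\circ Fu)\supseteq W.
\]
By Lemma \ref{monotone} and induction, $W\subseteq\Omega^\alpha(X)$ for all $\alpha$. Lemma \ref{test} gives $W=0$.

$(ii)\Rightarrow(i)$ Let $X=\widehat\Sigma$ and $W=\Omega^\infty(X)$, and consider the monomorphism
\[
u=(j,g_W):X\to Y=Q\oplus H(FX/W).
\]
Then $\Ker Fu=\Omega^0(X)\cap W'=W$. The composite $r:FY\to FH(FX/W)\to FX/W$ of the projection and $\zeta$ satisfies $r\circ Fu=\pi_W$. Hence the image of $Fu$ is a direct summand of $FY$, and $FY\to F(\mathrm{Coker}\,u)$ splits. By $(ii)$, $W=0$.

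$(ii)\Rightarrow(iii)$ Let $h:X\to Y$ have image $Y_0$. The map $FY\to F(Y/Y_0)=\mathrm{Coker}\,Fh$ splits, so $FY_0\to FY$ is injective. The surjection $FX\to FY_0$ therefore has kernel $\Ker Fh$, and so it splits too. Apply $(ii)$ to $0\to\Ker h\to X\to Y_0\to0$.

$(iii)\Rightarrow(ii)$ Take $h=p$.
\end{proof}

\section{Galois comodules and descent}\label{galois}

Now let $\Sigma$ be an $R$--$\C$--bicomodule. For $W\subseteq FX$, evaluation on $x\otimes u$ gives
\begin{equation}\label{formula}
\can_{FX/W}\circ Fg_W=(\pi_W\otimes_A\C)\circ\rho_{FX}.
\end{equation}
If $\Sigma$ is Galois, it follows that $W'$ is the kernel of the right hand side. Thus $W'=W$ holds exactly when the coaction passes to $FX/W$. The comodule axioms for $FX/W$ then hold because $\pi_W$ is surjective. In particular, a Galois comodule determines a comodule
\[
N_\Sigma=(\widehat\Sigma\otimes_R\Sigma)/\Omega^\infty(\widehat\Sigma).
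\]

For finite comatrix corings the following lemma is \cite[Proposition 2.3]{CDV}.

\begin{lemma}\label{full}
If $\Sigma$ is Galois and totally faithful, then the functor \eqref{comparison} is full and faithful.
\end{lemma}
\begin{proof}
Let $X,Y$ be firm, let $\phi:FX\to FY$ be colinear, and let $\tilde\phi:X\to HFY$ be its adjoint. We have
\[
\can_{FY}\circ F\tilde\phi=(\phi\otimes_A\C)\rho_{FX}=\rho_{FY}\phi=\can_{FY}\circ F\nu_Y\circ\phi,
\]
so $F\tilde\phi=F\nu_Y\circ\phi$. If $c$ is the cokernel of $\nu_Y$, then $F(c\tilde\phi)=0$, and $c\tilde\phi=0$ by Lemma \ref{nil}(iii). Thus $\tilde\phi$ takes values in $Y_0=\nu_Y(Y)$.

The multiplication $(\Ker\nu_Y)\otimes_RR\to Y$ is killed by $F$, so it is zero as well. By Lemma \ref{nil}(i), the map $Y\otimes_RR\to Y_0\otimes_RR$ is bijective. As $X$ is firm, $\tilde\phi$ lifts to a map $f:X\to Y$ with $\nu_Yf=\tilde\phi$. This equality says that $Ff=\phi$.
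\end{proof}

\begin{proposition}\label{weak}
If $\Sigma$ is Galois and eventually flat, then $\ev_N$ is an isomorphism for every $N\in\M^\C$.
\end{proposition}
\begin{proof}
The module $\Hom^\C(\Sigma,N)$ is the kernel of
\[
h:HN\to H(N\otimes_A\C),\qquad h(f)=\rho_Nf-(f\otimes_A\C)\rho_\Sigma.
\]
Put $d=\rho_N\otimes_A\C-N\otimes_A\Delta$ and $t=N\otimes_A\C\otimes_A\varepsilon$. Then
\[
\can_{N\otimes_A\C}\circ Fh=d\circ\can_N,\qquad td=\rho_N(N\otimes_A\varepsilon)-\id,\qquad d\rho_N=0.
\]
Hence $\Ker d=\rho_N(N)$ and $dtd=-d$. The last equality shows that the kernel and the image of $d$ are direct summands, and so the same is true for $Fh$. By Proposition \ref{split}, $\can_N$ induces a bijection $F(\Ker h)\to\rho_N(N)$. This bijection is $\rho_N\circ\ev_N$.
\end{proof}

The converse of Proposition \ref{weak} fails. For $\mathbb Z\to\mathbb Z/2$ every $\ev_N$ is bijective, while the sequence $0\to\mathbb Z\to\mathbb Z\to\mathbb Z/2\to0$ violates Proposition \ref{split}(ii). For totally faithful comodules the converse does hold, as our main theorem shows.

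\begin{theorem}\label{main}
Let $R$ be a firm ring, $\C$ any $A$--coring, and $\Sigma$ an $R$--$\C$--bicomodule that is firm as a left $R$--module. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $-\otimes_R\Sigma:\M_R\to\M^\C$ is an equivalence of categories;
\item $\Sigma$ is Galois, totally faithful and eventually flat;
\item $\Sigma$ is Galois and totally faithful, and the comodule $N_\Sigma$ is isomorphic to $Z\otimes_R\Sigma$ for some $Z\in\M_R$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(ii)\Rightarrow(i)$ The functor is full and faithful by Lemma \ref{full}. By Proposition \ref{weak}, every comodule $N$ is isomorphic to the image of the firm module $\Hom^\C(\Sigma,N)\otimes_RR$.

$(i)\Rightarrow(iii)$ The counit is an isomorphism, so every $\can_M$ is bijective. The other assertions are clear.

$(iii)\Rightarrow(ii)$ Write $X=\widehat\Sigma$ and $W=\Omega^\infty(X)$, and identify $N_\Sigma=FX/W$ with $FZ$. Since $W\subseteq\Ker Fj$, we have $Fj=\bar\jmath\,\pi_W$ for some $\bar\jmath:FZ\to FQ$. This map is colinear, because $Fj$ and $\pi_W$ are colinear and $\pi_W$ is surjective. By Lemma \ref{full} there are maps
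\[
X\otimes_RR\xrightarrow{\ f\ }Z\xrightarrow{\ f_1\ }Q\otimes_RR
\]
with $Ff=\pi_W$, $Ff_1=\bar\jmath$ and $f_1f=j\otimes_RR$. As $Ff$ is surjective, $F$ kills the cokernel map of $f$, so $f$ is surjective by Lemma \ref{nil}(iii). Its kernel is contained in $\Ker(j\otimes_RR)$, which is annihilated by $R$ by Lemma \ref{nil}(ii). Lemma \ref{nil}(i) now shows that $\pi_W=Ff$ is bijective, that is, $W=0$.
\end{proof}

When the coring is flat, the series is constant. We obtain the equivalence of the first two statements of \cite[Theorem 4.15]{GV}, with no condition on ${}_RR$.

\begin{corollary}\label{flat}
Assume that ${}_A\C$ is flat. Then \eqref{comparison} is an equivalence if and only if $\Sigma$ is Galois, totally faithful and flat.
\end{corollary}
\begin{proof}
Let $\Sigma$ be Galois and $W=\Omega^0(X)$. The map $(FX/W)\otimes_A\C\to FQ\otimes_A\C$ is injective, so \eqref{formula} gives
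\[
W'=\Ker\bigl((Fj\otimes_A\C)\rho_{FX}\bigr)=\Ker(\rho_{FQ}\circ Fj)=W.
\]
Thus $\Sigma$ is eventually flat if and only if it is flat, and Theorem \ref{main} applies.
\end{proof}

The hypothesis of the next proposition is the sufficient condition of \cite{M1} (see also \cite{JT} and \cite[Theorem 3.3]{M2}). It holds for extensions that split as bimodule maps, and for pure extensions of commutative rings.

\begin{proposition}\label{pure}
Let $R$ have a unity, let $\Sigma_A$ be finitely generated and projective, and put $S=\End(\Sigma_A)$. If $\widehat S\to\widehat R$ is a split epimorphism of $R$--bimodules, then $\Sigma$ is totally faithful and eventually flat, of depth at most $1$.
\end{proposition}
\begin{proof}
Here $H$ is exact and $HFX\cong X\otimes_RS$. Apply $\Hom_R(X,-)$ to a section of $\widehat S\to\widehat R$. This gives a left $R$--linear section $\sigma_X:\widehat X\to\widehat{HFX}$ of $\widehat{\nu_X}$, natural in $X$. In particular $\nu_X$ is injective, so $\Sigma$ is totally faithful.

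Let $W=\Ker Fj$. Every $\chi\in\widehat X$ extends to some $\chi_1\in\widehat Q$, and so $\sigma_X(\chi)=\sigma_Q(\chi_1)\circ HFj$ vanishes on $HW$. As $HFX/HW=H(FX/W)$, the map $\sigma_X$ induces a section of $\widehat{g_W}$. Hence $g_W$ is a pure monomorphism, and $W'=0$.
\end{proof}

\section{Finitely presented bimodules}\label{finite}

In this section $R$ has a unity and ${}_R\Sigma$ is finitely presented. We regard $\Lambda=\End({}_R\Sigma)$ as a left $A$--module, with $(af)(u)=f(ua)$. For an $A$--submodule $J\subseteq\Lambda$, let $J^\sharp$ be the set of those $f\in\Lambda$ that factor, in the category of left $R$--modules, through the evaluation
\[
\epsilon_J:\Sigma\otimes_AJ\to\Sigma,\qquad u\otimes g\mapsto g(u).
\]
Let $J_0\subseteq\Lambda$ consist of the endomorphisms that factor through a projective module, and put $J_{n+1}=J_n^\sharp$. These are subgroups closed under precomposition with elements of $\Lambda$, so they are $A$--submodules.

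\begin{theorem}\label{fp}
We have $J_0\subseteq J_1\subseteq\cdots$, and the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\Sigma$ is eventually flat;
\item $\id_\Sigma\in J_n$ for some integer $n\geq0$.
\end{enumerate}
In this case the least such $n$ is the depth of $\Sigma$.
\end{theorem}
\begin{proof}
Since ${}_R\Sigma$ is finitely presented, for every left $R$--module $L$ there is a natural isomorphism
\[
\widehat L\otimes_R\Sigma\cong\widehat{\Hom_R(\Sigma,L)},\qquad \chi\otimes u\mapsto\bigl(f\mapsto\chi(f(u))\bigr).
\]
In particular $F\widehat\Sigma\cong\widehat\Lambda$ as right $A$--modules. Write $J^\perp\subseteq F\widehat\Sigma$ for the annihilator of a subgroup $J\subseteq\Lambda$, and recall that $J_1^\perp\subseteq J_2^\perp$ if and only if $J_2\subseteq J_1$, for any two subgroups. If $p:L\to\Sigma$ is left $R$--linear, naturality shows that
\begin{equation}\label{dual}
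\Ker F\widehat p=\{f\in\Lambda: f\text{ factors through }p\}^\perp.
\end{equation}

Take for $p$ an epimorphism from a free module. Then $\widehat p$ embeds $\widehat\Sigma$ into an injective module, so $\Omega^0(\widehat\Sigma)=J_0^\perp$. Next let $W=J^\perp$ for an $A$--submodule $J$. Then $F\widehat\Sigma/W\cong\widehat J$ and $H\widehat J\cong\widehat{\Sigma\otimes_AJ}$, and under these isomorphisms $g_W=\widehat{\epsilon_J}$. By \eqref{dual}, $W'=(J^\sharp)^\perp$. It follows that $\Omega^n(\widehat\Sigma)=J_n^\perp$ for all $n$. Hence the chain $J_n$ is ascending, and $\Omega^\omega(\widehat\Sigma)=J_\omega^\perp$, where $J_\omega=\bigcup_nJ_n$.

Every $R$--linear map $\Sigma\to\Sigma\otimes_AJ_\omega=\varinjlim\Sigma\otimes_AJ_n$ factors through some term of the limit. Therefore $J_\omega^\sharp=J_\omega$, and $\Omega^\infty(\widehat\Sigma)=J_\omega^\perp$. Finally, $J_n=\Lambda$ if and only if $\id_\Sigma\in J_n$, and likewise for $J_\omega$.
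\end{proof}

For a ring homomorphism $R\to S$ and $\Sigma=A=S$, the set $J_{n+1}$ consists of the endomorphisms of ${}_RS$ that factor through the map $J_n\to S$, $g\mapsto g(1)$.

\begin{corollary}\label{algorithm}
Let $R\to S$ be a homomorphism of unital rings such that ${}_RS$ is finitely presented. It is effective for descent if and only if it has a left $R$--linear retraction and $\id_S\in J_n$ for some $n$.

For a homomorphism of finite dimensional algebras over a field $k$ one may take $n=\dim_k\End({}_RS)$. Effective descent is then decided by a number of operations in $k$ that is polynomial in $\dim_kR+\dim_kS$, and the answer is unchanged by extensions of $k$.
\end{corollary}
\begin{proof}
A pure monomorphism with finitely presented cokernel splits, so the first assertion follows from Theorems \ref{main} and \ref{fp}. In the finite dimensional case the $J_n$ are subspaces of $\Lambda=\End({}_RS)$, and the chain is constant as soon as two consecutive terms agree. The space $J_0$ is the image of $\Hom_R(S,R)\otimes_kS\to\Lambda$, and $J_{n+1}$ is the image of $\Hom_R(S,J_n)\to\Lambda$. These spaces, and the retraction, are found by solving linear systems of polynomial size. Such computations commute with extensions of $k$.
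\end{proof}

\section{Ring extensions of arbitrary depth}\label{ordinals}

Let $k$ be a field and $I$ a linearly ordered set with least element $0$. For $i\in I$, let $p_i,q_i\in k^I$ be the characteristic functions of $\{x:x\leq i\}$ and $\{x:x<i\}$, and put $\delta_i=p_i-q_i$. The span $U$ of $1$ and all the $p_i,q_i$ is a subalgebra of $k^I$. Let $V=I\cup\{*\}$, where $*$ is a new symbol, and put $p_*=q_*=1$.

Let $S_0$ consist of the $V\times V$ matrices over $U$ with finitely many nonzero entries, whose $(v,w)$ entry lies in $p_vq_wU$ if $v\neq w$, and in $p_vU$ if $v=w$. This set is closed under multiplication. Let $S=k1\oplus S_0$ be the algebra obtained by adjoining a unity. Writing $E_{vw}$ for the matrix units, put
\[
e_v=p_vE_{vv}\quad(v\in V),\qquad a_i=p_iE_{i*}\quad(i\in I).
\]
The $e_v$ are orthogonal idempotents, and $a_i=e_ia_ie_*$. The span $R$ of $1$, the $e_v$ and the $a_i$ is a subalgebra of $S$. We take $\Sigma=A=S$, so that $HL=L$ for every right $S$--module $L$.

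\begin{theorem}\label{depth}
The extension $R\subseteq S$ is effective for descent if and only if $I$ is well ordered. If $I$ is the ordinal $1+\alpha$, then $S$ has depth exactly $\alpha$. In particular every ordinal occurs as a depth, and every finite depth occurs for finite dimensional algebras.
\end{theorem}

We prove this in four lemmas. Identify $U$ with $e_*Se_*$, and consider the $R$--$U$--bimodule $M=Se_*$. For a right $R$--module $Y$ and $x\in I$, put $Y[x]=\sum_{i<x}Ya_i\subseteq Ye_*$. We view the elements of $Ye_*\otimes_kU$ as step functions $I\to Ye_*$.

\begin{lemma}\label{functions}
There is a natural isomorphism
\[
Y\otimes_RM\cong(Ye_*\otimes_kU)\Big/\sum_{i\in I}Ya_i\otimes_k(1-p_i)U.
\]
If a step function $f$ represents zero, then $f(x)\in Y[x]$ for all $x\in I$. The converse holds when $I$ is well ordered.
\end{lemma}
\begin{proof}
The module $Re_*$ has a basis formed by $e_*$ and the $a_i$. The multiplication $Re_*\otimes_kU\to M$ is surjective, with kernel $\bigoplus_ika_i\otimes(1-p_i)U$. Tensoring with $Y$ gives the isomorphism. The second assertion holds because $1-p_i$ is supported on $\{x:x>i\}$.

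For the converse, write $f$ as a finite sum of functions $y\otimes\chi$, where the $\chi\in U$ are the characteristic functions of disjoint nonempty intervals. If $b$ is the least element of one of these intervals, then $y=f(b)\in Y[b]$, and $\chi\in(1-p_i)U$ for every $i<b$. So $y\otimes\chi$ represents zero.
\end{proof}

\begin{lemma}\label{corner}
The inclusion $R\subseteq S$ has a left $R$--linear retraction. Moreover, the following hold for every right $R$--module $X$.
\begin{enumerate}[(i)]
\item If $f$ represents an element of $\Omega^0(X)e_*$, then $f(0)=0$.
\item If $W\subseteq\Omega^0(X)$ is an $S$--submodule with $We_*=0$, then $W=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define a linear map $\tau:S\to R$ by $\tau(1)=1$ and
\[
\tau(uE_{**})=u(0)e_*,\quad\tau(uE_{i*})=u(0)a_i,\quad\tau(uE_{ii})=u(i)e_i,\quad\tau(uE_{vi})=0\ \ (v\neq i).
\]
It is the identity on $R$, and it commutes with left multiplication by the $e_v$. The element $a_l$ annihilates all rows except the row $*$. On that row it commutes with $\tau$, because $p_l(0)=1$ and because $u(i)=0$ whenever $uE_{*i}\in S$. So $\tau$ is left $R$--linear.

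If $e\in S$ is an idempotent such that ${}_RSe$ is projective, then $\Omega^0(X)e=0$. This applies to $\delta_0E_{**}$ and to $\delta_iE_{ii}$, since $S\delta_0E_{**}\cong Re_*$ and $S\delta_iE_{ii}\cong Re_i$. The first case gives (i), by Lemma \ref{functions}.

In (ii), the second case and the identity $e_i=(q_iE_{i*})(q_iE_{*i})+\delta_iE_{ii}$ give $We_v=0$ for all $v$. Write $w\in W$ as $y\otimes1+\sum_ly_l\otimes s_l$ with $s_l\in S_0$. Choose a finite sum $e$ of idempotents $e_v$ such that $s_le=s_l$ for all $l$. Then $w=w(1-e)=y(1-e)\otimes1$. Applying $Q\otimes_R\tau$ to the equality $Fj(w)=0$ gives $j(y(1-e))=0$, whence $w=0$.
\end{proof}

In the next two lemmas we use the following description. For $W\subseteq X\otimes_RS$ and $L=(X\otimes_RS)/W$, we have $Le_*=(X\otimes_RM)/We_*$. The map $g_W:X\to L$ sends $y\in Xe_*$ to the class of the constant function $y$, and $W'e_*=\Ker(g_W\otimes_RM)$.

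\begin{lemma}\label{upper}
Let $I$ be an ordinal, and let $f$ represent an element of $\Omega^\alpha(X)e_*$. Then $f(x)\in X[x]$ for every $x\in I$ with $x<1+\alpha$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. The case $x=0$, and with it the case $\alpha=0$, is Lemma \ref{corner}(i). The limit step is clear. Assume the assertion for $W=\Omega^\alpha(X)$. Let $f$ represent an element of $W'e_*$, let $0<x\leq1+\alpha$, and put $y=f(x)$.

The function $g_W\circ f$ represents zero in $L\otimes_RM$, so $g_W(y)\in L[x]$. Hence $g_W(y)\in\sum_{i\leq m}La_i$ for some $m<x$. We have $m<1+\alpha$ and $X[m]\subseteq X[x]$. By Lemma \ref{functions} and the induction hypothesis, evaluation at $m$ therefore induces a linear map
\[
\theta:Le_*\to Xe_*/X[x],
\]
and $\theta(g_W(y))$ is the class of $y$.

It remains to see that $\theta(La_i)=0$ for $i\leq m$. The definition of $S$ gives $Sa_i=Mq_i+ka_i\delta_i$. So $La_i$ is spanned by classes of functions of two kinds. The first are multiples of $q_i$, which vanish at $m$. The second are the functions $za_i\otimes\delta_i$ with $z\in X$, which take values in $X[x]$.
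\end{proof}

Let $T$ be the one dimensional right $R$--module on which $e_*$ acts as the identity, and the $e_i$ and $a_i$ act as zero. By Lemma \ref{functions}, $T\otimes_RM=U$, so $We_*$ is an ideal of $U$ for every submodule $W\subseteq T\otimes_RS$.

\begin{lemma}\label{lower}
We have $1-p_0\in\Omega^0(T)$. If $W\subseteq T\otimes_RS$ is a submodule and $1-q_i\in W$, then $1-p_i\in W'$.
\end{lemma}
\begin{proof}
The module $T\cong a_0R$ embeds in $Y=e_0R$, and $Y\otimes_RM=U/(1-p_0)U$. This proves the first assertion. If $1-q_i\in W$, then $g_W(1)$ is the class of $q_i=(1\otimes q_iE_{*i})a_i$, so it lies in $La_i$. By Lemma \ref{functions}, $g_W(1)\otimes(1-p_i)=0$ in $L\otimes_RM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
By Lemma \ref{corner}, $S$ is totally faithful. By Theorem \ref{main}, the extension is effective for descent if and only if $S$ is eventually flat.

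Suppose that $I=1+\alpha$. Lemmas \ref{upper} and \ref{functions} give $\Omega^\alpha(X)e_*=0$ for all $X$, and so $\Omega^\alpha=0$ by Lemma \ref{corner}(ii). On the other hand, $1-q_i$ is a multiple of $1-p_l$ whenever $l<i$. Lemma \ref{lower} and induction on $\beta$ then show that $1-q_i\in\Omega^\beta(T)$ for all $i\in I$ with $i\geq1+\beta$. Hence $\Omega^\beta(T)\neq0$ for $\beta<\alpha$. By Lemma \ref{test}, the depth is $\alpha$.

Suppose that $I$ contains an infinite sequence $i_1>i_2>\cdots$. All the elements $1-q_{i_n}$ lie in $\Omega^0(T)$. If they all lie in $\Omega^\beta(T)$, then $1-p_{i_{n+1}}\in\Omega^{\beta+1}(T)$ by Lemma \ref{lower}, and therefore $1-q_{i_n}\in\Omega^{\beta+1}(T)$ for every $n$. By induction they all lie in $\Omega^\infty(T)$, so $S$ is not eventually flat.
\end{proof}

By Proposition \ref{pure}, the extensions with $\alpha\geq2$ satisfy neither the flat nor the pure criterion. The theorem also limits the form that any criterion can take. Consider the standard Borel space of pairs consisting of a ring with underlying set $\mathbb N$ and a subring.

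\begin{corollary}\label{borel}
The pairs that are effective for descent do not form a Borel set. In particular, effective descent cannot be characterized by a sentence in the language of ring extensions, even if countable conjunctions and disjunctions are allowed.
\end{corollary}
\begin{proof}
Take $k=\mathbb F_2$, and let $I$ range over the linear orders on $\mathbb N$ with least element $0$. Enumerate the finite formal sums of the symbols $1$, $E_{vw}$, $p_iE_{vw}$ and $q_iE_{vw}$. Whether such a sum lies in $S$ or in $R$, and whether an equation between sums and products of them holds, are conditions on finitely many step functions. They are expressed by quantifiers over $\mathbb N$, so they are Borel conditions on $I$. Representing each element of $S$ by its first formal sum, we obtain a Borel map from orders to pairs.

By Theorem \ref{depth}, the inverse image of the set of effective pairs is the set of well orders. This set is complete coanalytic, and hence not Borel, by the theorem of Lusin and Sierpi\'nski \cite[\S27.C]{K}. (Fixing the least element is harmless, since one can adjoin a least element to any order.) For the last assertion, note that the models of such a sentence form a Borel set.
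\end{proof}

\section{Purity and generators}\label{examples}

Two conditions might be expected to take the place of eventual flatness in Theorem \ref{main}: purity, as for commutative rings, and the generator property, as for flat corings. Both fail for finite dimensional algebras over a field $k$. The first example needs only the flat theory.

\begin{example}
Let $R$ be a finite dimensional algebra that is not self-injective, and write $D=\Hom_k(-,k)$. Let $B=R\ltimes DR$ be the trivial extension, and embed $B$ in $S=\End_k(B)$ by left multiplication. The algebra $B$ is symmetric, so $S\cong B\otimes_kDB$ is free as a left and as a right $B$--module, and $B\subseteq S$ splits on each side. The inclusion $R\subseteq B$ splits as a bimodule map. Thus both steps are effective for descent, and $R\subseteq S$ splits on each side.

However, $S$ is simple artinian, so $S\otimes_RS$ is a flat left $S$--module. The module ${}_RS$ is not flat, since it has $DR$ as a direct summand. By Corollary \ref{flat}, $R\subseteq S$ is not effective for descent. For instance, $R$ may be the algebra of triangular $2\times2$ matrices, and then $S=M_6(k)$.

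So effective descent is not preserved by composition, and it does not follow from left and right purity. The latter implication is stated in Theorem 2.4 of the arXiv version of \cite{C}. The argument given there needs the bimodule splitting assumed in Proposition \ref{pure}.
\end{example}

For flat corings, \eqref{comparison} is an equivalence as soon as it is full and faithful and $\Sigma$ is a generator of $\M^\C$ \cite[Theorem 4.15]{GV}. This does not extend to arbitrary corings, even for Galois comodules.

\begin{example}
Let $R=k[t]/(t^3)$ and $C=R/(t^2)$. Let $B$ be the algebra of upper triangular $2\times2$ matrices over $k$, and put $A=B\times B$. A right $B$--module is a linear map, and it is projective when that map is injective. The inclusions $tR\subseteq R$ and $tC\subseteq C$ therefore define an $R$--$A$--bimodule $\Sigma$ with $\Sigma_A$ finitely generated and projective. It is a Galois comodule over $\C=\Sigma^*\otimes_R\Sigma$. It is totally faithful, since $R$ is a direct summand of ${}_R\Sigma$. By Lemma \ref{full}, the functor \eqref{comparison} is full and faithful.

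Every left $A$--module is a direct sum of a projective module and of copies of two nonprojective simple modules. The functor $\Sigma\otimes_A-$ takes the projective resolutions of these two modules to
\begin{equation}\label{two}
0\to tR\to R\to k\to0,\qquad 0\to k\to C\to k\to0.
\end{equation}

We first show that $\Sigma$ is a generator. Given $N\in\M^\C$, define an additive functor on left $R$--modules by $K(Y)=N\,\square_\C\,(\Sigma^*\otimes_RY)$. Then $K(R)\cong\Hom^\C(\Sigma,N)$, and $K(\Sigma\otimes_AL)\cong N\otimes_AL$ naturally in $L$. So $K$ is right exact on both sequences \eqref{two}. By the first, $K(R)\to K(k)$ is surjective. By the second, $K(C)$ is the sum of the images of $K(R)$ and $K(k)$. As ${}_R\Sigma$ is a direct sum of copies of $R$, $C$ and $k$, the module $N=K(\Sigma)$ is the sum of the images of $K(R)$ under the maps $R\to\Sigma$. This says that $\ev_N$ is surjective.

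We now show that $\Sigma$ is not eventually flat. For a left $R$--module $Y$, put
\[
\kappa(Y)=\{y:t^2y=0\}\big/\bigl(\{y:ty=0\}+tY\bigr).
\]
This functor preserves direct sums, vanishes on $R$ and on $k$, and does not vanish on $C$. The ideal $J=\{f\in\End({}_R\Sigma):\kappa(f)=0\}$ contains $J_0$ but not $\id_\Sigma$. For every left $A$--module $L$, the space $\kappa(\Sigma\otimes_AL)$ is spanned by the images of $\kappa(\Sigma)$ under the maps $u\mapsto u\otimes l$, $l\in L$. Indeed, this is clear for projective $L$, and the two simple modules contribute $\kappa(k)=0$. Taking $L=J_n$, we see that $J_n\subseteq J$ implies $\kappa(\epsilon_{J_n})=0$, and hence $J_{n+1}\subseteq J$. By Theorems \ref{fp} and \ref{main}, the functor \eqref{comparison} is not an equivalence.
\end{example}

\end{document}
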